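\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\id{\operatorname{id}}
\newcommand\op{\mathrm{op}}
\newcommand\CC{\mathcal C}
\newcommand\DD{\mathcal D}
\newcommand\MM{\mathcal M}
\newcommand\one{\mathbf 1}
\newcommand\Z{\mathbb Z}
\newcommand\g{\mathfrak g}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\newtheoremstyle{illustration}{}{}{}{}{\scshape}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}

\theoremstyle{statement}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}

\theoremstyle{illustration}
\newtheorem{ex}[lem]{Example}
\newtheorem{Rem}[lem]{Remark}

\numberwithin{equation}{section}

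\title[Non-commutative forms of the affine space]
{Non-commutative forms of the affine space -- Twisting complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisting by a two-cocycle of a Hopf algebra is the non-commutative
version of passing to a form of a variety. We prove that the
commutative graded twists of a complete intersection are exactly the
complete intersections of the same multidegree. In positive dimension,
every affine hypersurface turns out to be a twist of the affine space,
and so is, Zariski-locally, every smooth variety. We also prove that
any two Frobenius algebras of the same dimension are twists of each
other.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper $k$ is an arbitrary field, and all Hopf algebras
have a bijective antipode.

When an algebraic group~$G$ acts on a variety~$X$, each $G$-torsor~$T$
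gives rise to a twisted variety~${}_TX$. From $n$~points one obtains in
this way the spectra of the \'etale algebras of dimension~$n$, and from
a projective space the Severi--Brauer varieties. Since $T$ has a point
over the algebraic closure of~$k$, the variety~${}_TX$ is always a form
of~$X$, and no geometric invariant can tell the two apart.

In the non-commutative setting, $G$ is replaced by a Hopf algebra~$H$,
the variety by a left $H$-comodule algebra~$A$, and the torsor by a
cleft Galois object, that is, by a two-cocycle~$\sigma$ of~$H$. The
twisted algebra~${}_\sigma A$ is the vector space~$A$ with the product
\[
a *_\sigma b = \sum \sigma(a_{-1}, b_{-1}) \, a_0 b_0 \, .
\]
Guillot, Kassel and Masuoka~\cite{GKM} related this formula to the
classical construction, and they described ${}_\sigma A$ by generators
and relations. Among their examples, the quantum affine spaces come
from the affine spaces, the quantum tori from the tori, and a ``quantum
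tetrahedron'' from a union of four planes.

Let us call an algebra~$B$ a \emph{twist} of~$A$ if
$B \cong {}_\sigma A$ for some~$H$, some coaction and some~$\sigma$. The
twists of~$A$ are its non-commutative forms, and the basic problem is
to find out what they are, starting with the case of the affine space.

Properties shared by $A$ and~${}_\sigma A$ have been studied
in~\cite{AEGN, Mon2}, mostly for finite-dimensional~$H$. When $H$ is
allowed to vary, the strongest existence result known to us comes from
the work of Raedschelders and Van den Bergh~\cite{RV} and of Huang,
Nguyen, Ure, Vashaw, Veerapen and Wang~\cite{HNUVVW}: two Koszul
Artin--Schelter regular algebras with the same global dimension and the
same Hilbert series are twists of each other. Koszul duality gives a
similar statement for Koszul Frobenius algebras. For semisimple
algebras, see~\cite{Mr}. The only commutative twist of a polynomial
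ring which these results provide is the polynomial ring itself.

We show in this paper that there are a great many others. Our main
result, the Comparison Theorem~\ref{thm-comparison}, says that
\emph{any regular sequence of forms can be twisted into any other
regular sequence with the same degrees}. It determines all the
commutative graded twists of a complete intersection. It also implies
that
\[
k[x_1, \ldots, x_{d+1}]/(f) \quad \text{is a twist of} \quad k[z_1, \ldots, z_d]
\]
for \emph{every} non-constant polynomial~$f$ and every $d \geq 1$, and
that every smooth variety of dimension~$d$ is covered by twists of the
affine $d$-space. Thus twisting preserves neither smoothness, nor
reducedness, nor connectedness, nor the genus of a curve, even when one
starts from the affine line and ends with a commutative algebra.

Section~\ref{sec-prelim} collects the known facts that we need. In
Section~\ref{sec-criterion} we give a criterion for $B$ to be a twist
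of~$A$. It asks for an invertible ``change of variables''
$B \to R \otimes A$ with coefficients in a non-commutative algebra~$R$,
and it produces the Hopf algebra and the cocycle at the same time. This
point of view goes back to Manin~\cite{Man}. Related criteria are found
in Bichon's theory of cogroupoids~\cite{Bi} and in the study of quantum
isomorphisms of graphs~\cite{BCE}.

The Comparison Theorem is proved in Section~\ref{sec-comparison}, where
we also draw the consequences just mentioned. The change of variables
comes from an Ulrich module on a correspondence between the two
complete intersections. The construction of such modules is due to
Herzog, Ulrich and Backelin~\cite{HUB}. To the best of our
recollection, commuting linear forms with non-commutative coefficients
also appear in recent work on the Eisenbud--Green--Harris conjecture;
we make no claim to that idea, and we use no result from that work.

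Section~\ref{sec-frobenius} deals with dimension zero, by a different
method. We prove that any two Frobenius algebras of the same dimension
are twists of each other. The commutative twists of~$k^n$ are then
exactly the Gorenstein algebras of length~$n$, where the classical
theory gives the \'etale ones. In Section~\ref{sec-enveloping} we show
that, in characteristic zero, the enveloping algebra of a
finite-dimensional Lie algebra is a twist of a polynomial ring.

The appendix contains an obstruction: a commutative twist of the affine
$d$-space is Gorenstein of pure dimension~$d$. Our description of these
twists is therefore not complete, for we do not know which Gorenstein
algebras occur besides those found in Section~\ref{sec-comparison}.

\section{Preliminaries}\label{sec-prelim}

We recall here how twisting is expressed in terms of monoidal
categories, and how one extracts roots of homogeneous polynomials by
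means of matrices. Nothing in this section is new.

\subsection{Twisting comodule algebras}\label{subsec-twisting}

Let $H$ be a Hopf algebra, and let ${}^H\!\MM$ be the monoidal category
of left $H$-comodules, with coactions written
$m \mapsto \sum m_{-1} \otimes m_0$. A \emph{two-cocycle} is a
convolution-invertible bilinear form~$\sigma$ on~$H$ such that
\begin{equation}\label{eq-cocycle}
\sum \sigma(x_1, y_1) \, \sigma(x_2 y_2, z) = \sum \sigma(y_1, z_1) \, \sigma(x, y_2 z_2) \, .
\end{equation}
We always rescale $\sigma$ so that $\sigma(1,1) = 1$. Then
$\sigma(1, x) = \sigma(x, 1) = \varepsilon(x)$ for all~$x$.

By~\cite{Doi, Sch} (see also \cite[Sect.~1.3]{GKM}), there is a Hopf
algebra~$H'$, equal to~$H$ as a coalgebra, such that the identity
functor $M \mapsto {}_\sigma M$ and the maps
\[
\xi : {}_\sigma M \otimes {}_\sigma N \to {}_\sigma (M \otimes N) \, ; \quad
\xi(m \otimes n) = \sum \sigma(m_{-1}, n_{-1}) \, m_0 \otimes n_0
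\]
form a monoidal equivalence ${}^H\!\MM \to {}^{H'}\!\MM$.The twisted algebra~${}_\sigma A$ is the image of~$A$ under
this equivalence. The two-cocycle~$\sigma^{-1}$ of~$H'$ undoes the
operation, so that being a twist is a symmetric relation.

If $V$ and $W$ are subcomodules of~$A$, then the subspace~$VW$ is the
same for the two products, since $\xi$ is bijective. Multiplication by
a coinvariant element is also the same in $A$ and in~${}_\sigma A$.

When $A$ and $B$ are graded, we call $B$ a \emph{graded twist} of~$A$
if both the coaction and the isomorphism $B \cong {}_\sigma A$ can be
chosen to preserve degrees.

\subsection{Pairs of fibre functors}

By a \emph{fibre functor} we mean an exact faithful $k$-linear monoidal
functor with values in finite-dimensional vector spaces. The next
result is standard (see~\cite{Bi}).

\begin{prop}\label{prop-tannaka}
Let $\DD$ be an essentially small $k$-linear abelian monoidal category
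with left and right duals, and let $F_1$, $F_2$ be fibre functors
on~$\DD$ such that $\dim F_1(M) = \dim F_2(M)$ for all~$M$.

Then $\DD$ is equivalent to the monoidal category of finite-dimensional
left comodules over a Hopf algebra~$H$, with $F_1$ as the forgetful
functor. Moreover, there exist a two-cocycle~$\sigma$ of~$H$ and a
natural isomorphism $\theta : F_1 \to F_2$, equal to the identity on
the unit object, such that
\begin{equation}\label{eq-theta}
\theta_{M \otimes N} \circ \xi = \theta_M \otimes \theta_N \, .
\end{equation}
\end{prop}

\begin{proof}
The first assertion is Tannakian reconstruction~\cite{Ul}. The exact
functor~$F_2$ is isomorphic to $Z \,\square_H -$ for a right
comodule~$Z$ which is coflat, hence injective. For a simple left
comodule~$S$ we have $Z \,\square_H S = \Hom^H(S^*, Z)$. The hypothesis
on dimensions thus shows that $Z$ and~$H$ have isomorphic socles.
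An injective comodule is the injective hull of its socle, so that
$Z \cong H$. This gives~$\theta$, which we rescale as required.

The maps $\theta_{M \otimes N}^{-1} \circ (\theta_M \otimes \theta_N)$
form a natural automorphism of $F_1 \otimes F_1$. They are therefore
the maps~$\xi$ attached to some convolution-invertible bilinear
form~$\sigma$. Computing $\theta_{M \otimes N \otimes P}^{-1} \circ
(\theta_M \otimes \theta_N \otimes \theta_P)$ in two ways, we
obtain~\eqref{eq-cocycle}.
\end{proof}

\subsection{Roots of forms}

A \emph{form} is a non-zero homogeneous polynomial of positive degree.
The following lemma belongs to the theory of generalized Clifford
algebras~\cite{Ch, HUB}. We include a proof valid over every field.

\begin{lem}\label{lem-root}
For each form~$h$ of degree~$e$ there is a non-empty square
matrix~$\gamma$, with entries homogeneous of degree one, such that
$\gamma^e = h \cdot \id$.
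\end{lem}

\begin{proof}
Let $L = k[q]/(\Phi_e)$, where $\Phi_e$ is the $e$-th cyclotomic
polynomial. Since $L$ embeds in a matrix algebra over~$k$, we may allow
coefficients in~$L$. The Gaussian binomial coefficients
$\binom{e}{j}_q$ with $0 < j < e$ are divisible by~$\Phi_e$ in~$\Z[q]$.
In an $L$-algebra, therefore, $ba = qab$ implies $(a+b)^e = a^e + b^e$.

Write $h = m_1 + \cdots + m_s$, where each $m_j$ is a product
$\prod_{l \in \Z/e} \ell_{jl}$ of linear forms. On a free module with
basis $(\epsilon_l)_{l \in \Z/e}$, define
$\beta_j \epsilon_l = \ell_{jl} \, \epsilon_{l+1}$ and
$D \epsilon_l = q^l \epsilon_l$. Then $\beta_j^e = m_j$, $D^e = 1$ and
$D \beta_j = q \beta_j D$. The matrices
\[
\gamma_j = D^{\otimes (j-1)} \otimes \beta_j \otimes \id^{\otimes (s-j)}
\]
satisfy $\gamma_j^e = m_j$, and $\gamma_i \gamma_j = q \gamma_j \gamma_i$
for $j < i$. Their sum is the desired matrix.
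\end{proof}

\section{A criterion for twisting}\label{sec-criterion}

In this section we explain how a suitable algebra map
$B \to R \otimes A$ gives rise to a two-cocycle. We then show that the
main hypothesis is automatic for linear changes of variables in a
polynomial ring.

We fix a non-zero $k$-algebra~$R$ which is \emph{stably finite}: for
square matrices over~$R$, the relation $ab = 1$ implies $ba = 1$. All
our examples of~$R$ are Noetherian, hence stably finite. Over such a
ring every invertible matrix is square, and a block triangular matrix
with square diagonal blocks is invertible if and only if these blocks
are.

\subsection{Regular matrices}

Let $X$ and $Y$ be finite-dimensional vector spaces with bases $(x_j)$
and~$(y_i)$. We identify a linear map $u : Y \to R \otimes X$ with the
matrix $(u_{ij})$ defined by
\[
u(y_i) = \sum_j u_{ij} \otimes x_j \, .
\]
Let $\CC$ be the category of triples $(X, Y, u)$ for which this matrix
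is invertible; equivalently, $u$~extends to an isomorphism
$R \otimes Y \to R \otimes X$ of left $R$-modules. A morphism
$(X, Y, u) \to (X', Y', u')$ is a pair of linear maps $f : X \to X'$,
$g : Y \to Y'$ such that $(\id \otimes f) \circ u = u' \circ g$.

Since $R \otimes -$ is exact, $\CC$ is abelian, with kernels and
cokernels computed componentwise. It is monoidal: the tensor product of
two objects is $(X \otimes X', Y \otimes Y')$ with the matrix
$(u_{ij} u'_{i'j'})$, which is the product of the invertible matrices
$u \otimes \id$ and $\id \otimes u'$. The unit is $\one = (k, k, 1)$.
The two projections
\[
F_1(X, Y, u) = X \quad \text{and} \quad F_2(X, Y, u) = Y
\]
are fibre functors, and $\dim X = \dim Y$ for each object.

Write $u^t$ for the matrix $(u_{ji})$, which need not be invertible.
Consider objects $M = (X, Y, u)$ and $N = (X^*, Y^*, v)$, with the dual
bases. The coevaluations of $X$ and~$Y$ form a morphism
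$\one \to M \otimes N$ exactly when $u^t v = 1$. The evaluations form a
morphism $N \otimes M \to \one$ exactly when $v u^t = 1$. As $v$ is
invertible, the two conditions are equivalent. Consequently:
\begin{equation}\label{eq-dual}
\begin{minipage}{0.85\textwidth}
if there is a morphism $\one \to M \otimes N$ both of whose components
are non-degenerate tensors, then $N$ is a left dual of~$M$, and in
suitable bases its matrix is $(u^t)^{-1}$.
\end{minipage}
\end{equation}

We say that $u$, or the object $(X, Y, u)$, is \emph{regular} if there
is a sequence $(u_m)_{m \in \Z}$ of invertible matrices such that
\[
u_0 = u \quad \text{and} \quad u_m^t \, u_{m+1} = 1 \quad (m \in \Z) \, .
\]
This amounts to saying that the object has iterated left and right
duals of all orders. Such sequences of matrices already occur in
Takeuchi's construction of free Hopf algebras~\cite{Ta}. An invertible
matrix with entries in a commutative subalgebra of~$R$ is regular.

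\begin{lem}\label{lem-regular}
The class of regular objects is stable under subobjects, quotients,
extensions, tensor products and duals.
\end{lem}

\begin{proof}
In bases adapted to a subobject, $u$ is block triangular, and its
diagonal blocks are the matrices of the subobject and of the quotient.
Transposition and inversion preserve block triangular matrices, and
they act on the diagonal blocks separately. Since $R$ is stably finite,
it follows that $u$ is regular if and only if both blocks are. The
remaining assertions hold because the dual of a tensor product is the
tensor product of the duals in the reverse order.
\end{proof}

\subsection{The criterion}

Let $A$ and $B$ be algebras. We call an algebra map
\[
\varphi : B \to R \otimes A
\]
a \emph{regular substitution} if $A$ and $B$ are increasing unions of
finite-dimensional subspaces $A_{(m)}$ and~$B_{(m)}$ such that, for
each~$m$, the map~$\varphi$ sends $B_{(m)}$ into $R \otimes A_{(m)}$
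with a regular matrix.

\begin{prop}\label{prop-criterion}
Let $\varphi : B \to R \otimes A$ be a regular substitution. There exist
a Hopf algebra~$H$, a left $H$-comodule algebra structure on~$A$, a
two-cocycle~$\sigma$ and an algebra isomorphism
$\theta : {}_\sigma A \to B$ with the following properties.
\begin{enumerate}
\item[(a)] If $\varphi(g) = 1 \otimes f$, then $f$ is coinvariant and
$\theta(f) = g$.
\item[(b)] If $A$ and $B$ are graded with finite-dimensional components
and $\varphi$ preserves degrees, then so do the coaction and~$\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem-regular}, Proposition~\ref{prop-tannaka} applies to
the category~$\DD$ of regular objects. It provides $H$, $\sigma$
and~$\theta$.

The triples $E_m = (A_{(m)}, B_{(m)}, \varphi)$ form an increasing
sequence in~$\DD$. Hence $A$ is an $H$-comodule, and $\theta$ defines a
linear bijection $A \to B$. Since $\varphi$ is an algebra map, the
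products of $A$ and~$B$ form a morphism $E_m \otimes E_l \to E_p$ for
large~$p$, and their units form a morphism $\one \to E_p$. So $A$ is a
comodule algebra. Write $\mu_A$, $\mu_B$ for the two products. By
naturality and~\eqref{eq-theta},
\[
\theta(a *_\sigma b) = \theta \mu_A \xi (a \otimes b)
= \mu_B \, \theta_{E_m \otimes E_l} \, \xi(a \otimes b) = \theta(a) \, \theta(b)
\]
for $a \in A_{(m)}$ and $b \in A_{(l)}$.

In the situation of~(a), the pair $(f, g)$ is a morphism
$\one \to E_p$ for large~$p$. In the situation of~(b), the two
projections onto a given degree restrict to a morphism $E_m \to E_p$
for large~$p$. Both statements follow from naturality.
\end{proof}

\subsection{Linear changes of variables}

Write $k[x] = k[x_1, \ldots, x_n]$ and $k[y] = k[y_1, \ldots, y_n]$,
with all variables in degree one. The proof of the next lemma is
Manin's argument with the quantum determinant~\cite{Man}.

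\begin{lem}\label{lem-manin}
Let $\varphi : k[y] \to R \otimes k[x]$ be a graded algebra map whose
matrix in each degree is invertible. Then all these matrices are
regular.
\end{lem}

\begin{proof}
Let $S^m \in \CC$ be the object given by the components of degree~$m$,
and put $V = S^1$. Let $\Lambda^i \subset V^{\otimes i}$ be the
intersection of the kernels of the maps which multiply two adjacent
factors into~$S^2$. Under $F_1$ and under~$F_2$ it becomes the space of
alternating tensors, dual to an $i$-th exterior power. In particular
$\delta = \Lambda^n$ is one-dimensional, hence invertible for the
tensor product.

Both components of the inclusion
$\delta \to \Lambda^i \otimes \Lambda^{n-i}$ are non-degenerate tensors.
By~\eqref{eq-dual}, the object~$\Lambda^i$ has
$\Lambda^{n-i} \otimes \delta^{-1}$ as a left dual and
$\delta^{-1} \otimes \Lambda^{n-i}$ as a right dual. The family of
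objects $\delta^a \otimes \Lambda^i \otimes \delta^b$, where
$a, b \in \Z$, is thus stable under both dualities, and its members are
regular. So $V$ is regular, and so is the quotient~$S^m$
of~$V^{\otimes m}$.
\end{proof}

\begin{ex}[The multiplicative group]\label{ex-Gm}
Here is a small instance of the phenomenon studied in the next section.
Let $R = M_2(k)$, with matrix units~$E_{ij}$, and define
$\varphi : k[z] \to R \otimes k[x, x^{-1}]$ by
\[
\varphi(z) = \begin{pmatrix} 0 & 1 + x \\ 1 + x^{-1} & 0 \end{pmatrix},
\quad \text{so that} \quad \varphi(z^2) = x + 2 + x^{-1} \, .
\]
Filter the source by the polynomials of degree at most~$2m$, and the
target by the span of the~$x^j$ with $|j| \leq m$. In the bases
$(z^{2m-1}, z^{2m})$ and $(x^m, x^{-m})$, the $m$-th layer ($m \geq 1$)
has the matrix
\[
u = \begin{pmatrix} E_{12} & E_{21} \\ 1 & 1 \end{pmatrix} \in M_2(R) \, .
\]
It is invertible because $E_{12} - E_{21}$ is. If $V$ is the
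corresponding object, the alternating tensors form a subobject of
$V \otimes V$, with matrix $E_{12} - E_{21}$. The argument of
Lemma~\ref{lem-manin} shows that $V$ is regular. By
Lemma~\ref{lem-regular} and Proposition~\ref{prop-criterion}, the
algebras $k[x, x^{-1}]$ and~$k[z]$ are twists of each other.
\end{ex}

\section{The comparison theorem \& examples}\label{sec-comparison}

We now construct a change of variables carrying a given regular
sequence to another one. The general statement comes first, followed by
its graded and affine forms. For Cohen--Macaulay modules we refer
to~\cite{BH}.

\subsection{The general case}

The construction in the next proof is that of~\cite{HUB}.

\begin{lem}\label{lem-ulrich}
Let $f_1, \ldots, f_n \in k[x]$ and $g_1, \ldots, g_n \in k[y]$ be
regular sequences of forms with $\deg f_i = \deg g_i$. There is a
non-zero finitely generated graded $k[x, y]$-module~$M$, annihilated by
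all the $f_i - g_i$, such that any basis of~$M_0$ is a basis of~$M$
both over~$k[x]$ and over~$k[y]$.
\end{lem}

\begin{proof}
Put $T = k[x, y]$ and $h_i = f_i - g_i$. The ideal generated by the
$x_j$ and the~$h_i$ has finite codimension in~$T$, and the same holds
with the~$y_j$ in place of the~$x_j$. Hence $(h_1, \ldots, h_n)$ is a
regular sequence, and $T/(h_1, \ldots, h_n)$ is finite over $k[x]$ and
over~$k[y]$.

We construct graded Cohen--Macaulay $T$-modules $N_0, \ldots, N_n$ such
that $N_i$ is annihilated by $h_1, \ldots, h_i$ and has Hilbert series
$r_i/(1 - t)^{2n-i}$ for some $r_i > 0$. Take $N_0 = T$. The
module~$N_{i-1}$ is maximal Cohen--Macaulay over
$T/(h_1, \ldots, h_{i-1})$, so that $h_i$ acts injectively on it. By
Lemma~\ref{lem-root}, some $s \times s$ matrix~$\gamma$ with linear
entries has $h_i \cdot \id$ as a power. Then $\gamma$ acts injectively
on~$N_{i-1}^s$, and we define $N_i$ by the exact sequence
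\[
0 \longrightarrow N_{i-1}(-1)^s \overset{\gamma}{\longrightarrow} N_{i-1}^s
\longrightarrow N_i \longrightarrow 0 \, .
\]
This module is annihilated by~$h_i$, and its Hilbert series has the
required shape. Its dimension is $2n - i$, and its depth is at least
$2n - i$ by the depth lemma.

Finally, $M = N_n$ is finite and Cohen--Macaulay of dimension~$n$ over
each of the polynomial rings $k[x]$ and~$k[y]$. It is therefore free
over both. Its Hilbert series $r_n/(1-t)^n$ shows that in either case
the generators lie in degree zero.
\end{proof}

\begin{thm}[Comparison Theorem, General Version]\label{thm-comparison}
Let $f_1, \ldots, f_c \in k[x]$ and $g_1, \ldots, g_c \in k[y]$ be
regular sequences of forms with $\deg f_i = \deg g_i$ for all~$i$.
\begin{enumerate}
\item[(a)] For some $r \geq 1$ there is a graded algebra map
$\varphi : k[y] \to M_r(k) \otimes k[x]$, with a regular matrix in each
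degree, such that $\varphi(g_i) = 1 \otimes f_i$ for all~$i$.
\item[(b)] There exist a Hopf algebra~$H$, a graded $H$-comodule
algebra structure on~$k[x]$ for which the~$f_i$ are coinvariant, a
two-cocycle~$\sigma$, and an isomorphism of graded algebras
${}_\sigma k[x] \to k[y]$ sending each $f_i$ to~$g_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Both sequences extend to regular sequences of forms of length~$n$.
After replacing the new forms by suitable powers, we may assume that
$c = n$.

Let $M$ be as in Lemma~\ref{lem-ulrich}, and let $v_1, \ldots, v_r$ be
a basis of~$M_0$. For $b \in k[y]$, define
$\varphi(b) \in M_r(k[x])$ by
\[
b \, v_p = \sum_q \varphi(b)_{pq} \, v_q \, .
\]
Applying $b'$ to this equation gives
$\varphi(b b') = \varphi(b) \varphi(b')$. So $\varphi$ is a graded
algebra map, and $\varphi(g_i) = 1 \otimes f_i$ because $f_i - g_i$
annihilates~$M$.

Choose bases $(a_j)$ of~$k[x]_m$ and $(b_i)$ of~$k[y]_m$. Seen as a
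matrix over~$k$, the matrix of~$\varphi$ in degree~$m$ expresses the
basis $(b_i v_p)$ of~$M_m$ in terms of the basis $(a_j v_q)$. It is
thus invertible, and Lemma~\ref{lem-manin} shows that it is regular.
This proves~(a), and (b)~follows from Proposition~\ref{prop-criterion}.
\end{proof}

\subsection{The graded case}

A \emph{complete intersection of type} $(n; e_1, \ldots, e_c)$ is a
graded algebra isomorphic to the quotient of $k[x_1, \ldots, x_n]$ by a
regular sequence of forms of degrees $2 \leq e_1 \leq \cdots \leq e_c$.

\begin{thm}[Comparison Theorem, Graded Case]\label{thm-graded}
Let $A$ be a complete intersection. A commutative graded algebra~$B$ is
a graded twist of~$A$ if and only if it is a complete intersection of
the same type.
\end{thm}

\begin{proof}
Suppose that $A = k[x]/(f_i)$ and $B = k[y]/(g_i)$ have the same type,
and apply Theorem~\ref{thm-comparison}\,(b). The $f_i$ are coinvariant,
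so that the ideal which they generate is a subcomodule, and it is the
same for the two products. The isomorphism ${}_\sigma k[x] \to k[y]$
sends it onto the ideal generated by the~$g_i$. Hence
${}_\sigma A \cong B$.

Conversely, let $B = {}_\sigma A$ be commutative. By
Section~\ref{subsec-twisting} it is generated in degree one. The
iterates of~$\xi$ identify the bar complexes of $B$ and~$A$, so that
$\Tor_i^B(k, k)$ and $\Tor_i^A(k, k)$ have the same dimension for
all~$i$. These dimensions determine whether a commutative Noetherian
local ring is a complete intersection \cite[Sect.~7.3]{Av}. So $B$ is
one. Its type can be read from the Hilbert series
$\prod_i (1 - t^{e_i}) / (1 - t)^n$, which it shares with~$A$.
\end{proof}

\begin{ex}
The homogeneous coordinate rings of all plane cubics are twists of one
another. The list includes every elliptic curve, the triangle and the
triple line. In particular the $j$-invariant is not preserved.
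\end{ex}

\subsection{The affine case; hypersurfaces and smooth varieties}

The \emph{leading form} of a non-constant polynomial is its homogeneous
component of highest degree.

\begin{thm}[Comparison Theorem, Affine Case]\label{thm-affine}
Let $f_1, \ldots, f_c \in k[x_1, \ldots, x_n]$, with $c < n$, be
non-constant polynomials whose leading forms are a regular sequence.
Then
\[
k[x_1, \ldots, x_n]/(f_1, \ldots, f_c)
\]
is a twist of the polynomial ring in $n - c$ variables.
\end{thm}

\begin{proof}
Let $e_i = \deg f_i$, and put
\[
g_i = y_i^{e_i} - y_{i+1} \qquad (1 \leq i \leq c) \, .
\]
The leading forms of the~$g_i$, together with $y_{c+1}, \ldots, y_n$,
vanish only at the origin. They are therefore a regular sequence.
Eliminating $y_2, \ldots, y_{c+1}$, we see that
$k[y]/(g_1, \ldots, g_c)$ is a polynomial ring in $n - c$ variables.

Let $\tilde f_i$ and $\tilde g_i$ be the homogenizations with respect
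to new variables $x_0$ and~$y_0$. Apply
Theorem~\ref{thm-comparison}\,(a) to the regular sequences
$(x_0, \tilde f_1, \ldots, \tilde f_c)$ and
$(y_0, \tilde g_1, \ldots, \tilde g_c)$. The resulting map sends $y_0$
to~$1 \otimes x_0$, so that we may set $x_0 = y_0 = 1$. We obtain an
algebra map
\[
\varphi : k[y_1, \ldots, y_n] \to M_r(k) \otimes k[x_1, \ldots, x_n]
\]
with $\varphi(g_i) = 1 \otimes f_i$. Its matrix on the polynomials of
degree at most~$m$ is the matrix of the homogeneous map in degree~$m$.
So $\varphi$ is a regular substitution. We now apply
Proposition~\ref{prop-criterion}, and pass to the quotients as in the
proof of Theorem~\ref{thm-graded}.
\end{proof}

For $c = 1$ the hypothesis on leading forms always holds.

\begin{coro}\label{coro-hypersurface}
The coordinate ring of any affine hypersurface of dimension $d \geq 1$
is a twist of $k[z_1, \ldots, z_d]$.
\end{coro}

\begin{coro}\label{coro-smooth}
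Every smooth variety of dimension $d \geq 1$ is covered by affine open
subsets whose coordinate rings are twists of $k[z_1, \ldots, z_d]$.
\end{coro}

\begin{proof}
By the local structure of smooth and \'etale morphisms, any given
point~$p$ has a neighbourhood isomorphic to an open subset~$U$ of an
integral hypersurface $Y = \{f = 0\} \subset \mathbb A^{d+1}$. Let $W$
be the closure of $Y \setminus U$ in~$\mathbb P^{d+1}$. It does not
contain~$p$, and its part at infinity has dimension at most $d - 2$ (it
is empty if $d = 1$). So $W$ contains no component of
$\{x_0 = \tilde f = 0\}$, since these components have dimension $d - 1$.

By homogeneous prime avoidance, there is a form
$h(x_0, \ldots, x_{d+1})$ which vanishes on~$W$, but neither at~$p$ nor
on the whole of any of these components. The locus $h \neq 0$ in~$Y$ is
a neighbourhood of~$p$ inside~$U$, with coordinate ring
\[
k[x_1, \ldots, x_{d+1}, z]/(f, \; z \, h(1, x) - 1) \, .
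\]
The leading forms $\tilde f(0, x)$ and $z \, h(0, x)$ of the two
equations are coprime, and Theorem~\ref{thm-affine} applies.
\end{proof}

\begin{ex}
The twists of the affine line include $k[x, y]/(y^2)$, the product
$k[x] \times k[x]$, and the coordinate rings of all affine plane
curves. The tetrahedron of~\cite{GKM} is a twist of the affine plane.
The coordinate rings of $SL_n$ ($n \geq 2$) and $GL_n$ are twists of
polynomial rings in $n^2 - 1$ and $n^2$ variables respectively.
\end{ex}

\begin{ex}[The quantum tori]
Let $Q$ be a quantum torus, with invertible generators
$X_1, \ldots, X_n$ and relations $X_i X_j = q_{ij} X_j X_i$. It is
shown in~\cite{GKM} how such algebras arise by twisting the classical
torus. They are also twists of the affine $n$-space.

Indeed, the tensor product of $n$ copies of the map of
Example~\ref{ex-Gm} is a regular substitution
\[
k[z_1, \ldots, z_n] \to M_{2^n}(k) \otimes k[x_1^{\pm 1}, \ldots, x_n^{\pm 1}] \, .
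\]
Replace the $x_i$ by the commuting elements $X_i \otimes X_i$ of
$Q^{\op} \otimes Q$. In the monomial bases, this multiplies each
matrix~$u$ on the right by an invertible diagonal matrix~$\Delta$
over~$Q^{\op}$, whose entries commute with those of~$u$. We have
$((u \Delta)^t)^{-1} = (u^t)^{-1} \Delta^{-1}$, and similarly in the
other direction, so that $u \Delta$ is regular. Thus we get a regular
substitution $k[z_1, \ldots, z_n] \to R \otimes Q$, where $R$ is the
Noetherian algebra $M_{2^n}(Q^{\op})$.
\end{ex}

\section{Frobenius algebras}\label{sec-frobenius}

We turn to finite-dimensional algebras, commutative or not. There is no
filtration to respect here, and a generic change of variables will do.

\subsection{Generic bases}

Let $A$ and $B$ be Frobenius algebras of dimension~$n$, with Frobenius
forms $\lambda$ and~$\mu$. Consider the $(A, B)$-bimodule
$M = A \otimes B$. Its linear dual~$M^*$ is a $(B, A)$-bimodule, with
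\[
\langle b w a, m \rangle = \langle w, a m b \rangle \, .
\]
Each of $M$ and $M^*$ is free of rank~$n$ over~$A$ and over~$B$; for
$M^*$ this is the Frobenius property.

We extend scalars to a purely transcendental extension~$K$ of~$k$ of
degree~$n^3$. Call an $n$-tuple of elements of~$M_K$, or of~$M^*_K$,
\emph{generic} if its $n^3$ coordinates are algebraically independent
over~$k$. A generic tuple is a basis over~$A_K$ and over~$B_K$, since
these are non-empty open conditions defined over~$k$.

The equations
\[
\langle w_q, a v_p \rangle = \delta_{pq} \, \lambda(a) \qquad (a \in A)
\]
define a bijection between the $A_K$-bases $v$ of~$M_K$ and the
$A_K$-bases $w$ of~$M_K^*$. We write $w = v^A$ and $v = w^A$. In the
same way, the equations
$\langle w_q, v_p b \rangle = \delta_{pq} \, \mu(b)$ define $v^B$
and~$w^B$. These bijections and their inverses are given by rational
functions over~$k$. Hence they send generic tuples to generic tuples.

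Choose bases $(a_j)$ of~$A$ and $(b_i)$ of~$B$. For tuples $v$
in~$M_K$ and $w$ in~$M_K^*$, let $u(v, w)$ be the $n \times n$ matrix
over $R = M_n(K)$ whose $(i, j)$ entry is
\[
u(v, w)_{ij} = \bigl( \langle w_q, a_j v_p b_i \rangle \bigr)_{p, q} \, .
\]
A different choice of $(a_j)$ and $(b_i)$ multiplies this matrix on
both sides by invertible matrices over~$k$, which does not affect
regularity.

\begin{lem}\label{lem-generic}
If each of $v$ and $w$ is generic, then $u(v, w)$ is regular.
\end{lem}

\begin{proof}
Put $u = u(v, w)$. As a matrix over~$K$, with rows $(i, p)$ and columns
$(j, q)$, it is the matrix of the pairing between the basis
$(v_p b_i)$ of~$M_K$ and the basis $(w_q a_j)$ of~$M_K^*$. So it is
invertible, and its inverse is the matrix of the pairing between the
dual bases. These are $(b'_i v^B_p)$ and $(a'_j w^A_q)$, where
$\mu(b_l b'_i) = \delta_{li}$ and $\lambda(a_l a'_j) = \delta_{lj}$.
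The entry of~$u^{-1}$ in row $(j, q)$ and column $(i, p)$ is thus
$\langle v_p^B, a'_j w_q^A b'_i \rangle$. In other words,
\[
(u^{-1})^t = u(w^A, v^B)
\]
with respect to the bases $(a'_j)$ and~$(b'_i)$.

Likewise, $u^t$ is the matrix of the pairing between the bases
$(a_j v_p)$ and $(b_i w_q)$. Their dual bases are $(v_p^A a''_j)$ and
$(w_q^B b''_i)$, where $\lambda(a''_j a_l) = \delta_{jl}$ and
$\mu(b''_i b_l) = \delta_{il}$. Hence $u^t$ is invertible, and
\[
(u^t)^{-1} = u(w^B, v^A)
\]
with respect to the bases $(a''_j)$ and~$(b''_i)$.

In both formulas the new tuples are again generic, so that the two
operations can be repeated indefinitely.
\end{proof}

\begin{thm}\label{thm-frobenius}
Any two Frobenius algebras of the same dimension are twists of each
other.
\end{thm}

\begin{proof}
Choose a generic tuple~$v$ in~$M_K$. The equations
$v_p b = \sum_q \varphi(b)_{pq} \, v_q$ define an algebra map
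$\varphi : B \to M_n(A_K) = R \otimes A$. We have
\[
\langle v^A_q, a_j v_p b_i \rangle = \lambda \bigl( a_j \, \varphi(b_i)_{pq} \bigr) \, ,
\]
so that $u(v, v^A)$ is the matrix of~$\varphi$ in the bases $(b_i)$
and~$(a'_j)$. It is regular by Lemma~\ref{lem-generic}, and
Proposition~\ref{prop-criterion} applies.
\end{proof}

\subsection{The forms of $n$ points}

Theorem~\ref{thm-frobenius} has a converse for commutative algebras,
which rests on the following observation.

\begin{lem}\label{lem-selfinjective}
A twist of a finite-dimensional self-injective algebra is
self-injective.
\end{lem}

\begin{proof}
Let $B = {}_\sigma A$, and let $Z = {}_\sigma H$ be the cleft Galois
object attached to~$\sigma$. The coaction is an algebra map
$B \to Z \otimes A$. For any right $A$-module~$N$ in~${}^H\!\MM$, the
map
\[
Z \otimes {}_\sigma N \to Z \otimes N \, ; \quad
z \otimes n \mapsto \sum z *_\sigma n_{-1} \otimes n_0
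\]
is right $B$-linear, where $B$ acts on the target through
$Z \otimes A$. It is bijective, because the identity map $H \to Z$ is
convolution-invertible \cite[Sect.~7.2]{Mon}. Taking $N = A$, we see
that $Z \otimes A$ is a free $B$-module.

Now take for~$N$ the left dual~$A^*$. A monoidal equivalence preserves
duals, so that ${}_\sigma N \cong B^*$ as right $B$-modules. If $A$ is
self-injective, then $A^*$ is a direct summand of a free $A$-module.
Hence $Z \otimes B^* \cong Z \otimes A^*$ is a direct summand of a free
$B$-module. So $B^*$ is projective, and $B$ is self-injective.
\end{proof}

For a finite-dimensional commutative algebra, being self-injective,
Frobenius or Gorenstein are equivalent conditions. We deduce the
following.

\begin{coro}\label{coro-points}
A commutative algebra is a twist of~$k^n$ if and only if it is
Gorenstein and of dimension~$n$ as a vector space.
\end{coro}

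\begin{ex}
The matrix algebra $M_r(k)$ is a twist of~$k^{r^2}$, and the exterior
algebra on $r$ generators is a twist of~$k^{2^r}$. More generally, the
algebra underlying any Hopf algebra of dimension~$n$ is a twist
of~$k^n$. On the other hand $k[x, y]/(x, y)^2$ is not a twist of~$k^3$.
\end{ex}

\section{Enveloping algebras}\label{sec-enveloping}

The criterion also applies to the other family of algebras twisted
in~\cite{GKM}. We use the classical realization of a Lie algebra by
formal vector fields, for which explicit formulas are given
in~\cite{DMSS}.

\begin{thm}\label{thm-enveloping}
Let $\g$ be a Lie algebra of dimension~$n$ over a field of
characteristic zero. Then $U(\g)$ is a twist of $k[x_1, \ldots, x_n]$.
\end{thm}

\begin{proof}
Let $R$ be the Noetherian algebra of differential operators with
coefficients in $P = k[[t_1, \ldots, t_n]]$, and let
$e_1, \ldots, e_n$ be a basis of~$\g$. The invariant vector fields on
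the formal group of~$\g$ give a Lie algebra map
\[
e_i \mapsto \sum_j a_{ij} \, \partial_j \, ,
\]
where $a = (a_{ij})$ is an invertible matrix over~$P$. There is an
algebra map $R \to R \otimes k[x]$ which is the identity on~$P$ and
sends $\partial_j$ to $\partial_j \otimes 1 + 1 \otimes x_j$. By
composition we obtain $\varphi : U(\g) \to R \otimes k[x]$, with
\[
\varphi(e_i) = \sum_j a_{ij} \, \partial_j \otimes 1 + \sum_j a_{ij} \otimes x_j \, .
\]

This map takes the standard filtration of~$U(\g)$ to the filtration by
degree. By the Poincar\'e--Birkhoff--Witt theorem, its matrix on the
$m$-th layer is the $m$-th symmetric power of~$a$. That matrix is
invertible over the commutative ring~$P$, hence regular. We conclude
with Lemma~\ref{lem-regular} and Proposition~\ref{prop-criterion}.
\end{proof}

\appendix

\section{An obstruction}

After so many properties have been lost, it is natural to ask whether
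every commutative algebra of dimension~$d$ is a twist of the affine
$d$-space. The answer is no. The coaction is not assumed to preserve
any grading in what follows, so we shall introduce one by passing to a
Rees algebra.

\begin{thm}\label{thm-obstruction}
Let $A$ be a finitely generated commutative algebra, and let $B$ be a
commutative twist of~$A$. Then $B$ is finitely generated. If $A$ is
Cohen--Macaulay (resp.\ Gorenstein) of pure dimension~$d$, then so
is~$B$.
\end{thm}

\begin{proof}
Let $B = {}_\sigma A$. Choose a finite-dimensional subcomodule
$V \subset A$ which contains~$1$ and generates~$A$. The subspaces~$V^m$
are the same for the two products, so that $V$ generates~$B$. Let $t$
be a coinvariant variable, and put
\[
\Gamma = \bigoplus_{m \geq 0} V^m t^m \subset A[t] \, .
\]
The algebras $\Gamma$ and ${}_\sigma \Gamma$ are commutative and
finitely generated in degree one. On inverting~$t$ they become
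$A[t^{\pm 1}]$ and~$B[t^{\pm 1}]$.

We first express the two conditions in terms of~$\Gamma$. Let
$D^i(\Gamma)$ be the graded dual of the local cohomology module
\[
\varinjlim_m \; \Ext^i_\Gamma(\Gamma/\Gamma_{\geq m}, \Gamma) \, .
\]
If $\Gamma$ is written as a quotient of a polynomial ring~$S$ in $s$
variables of degree one, graded local duality \cite[Sect.~3.6]{BH}
identifies $D^i(\Gamma)$ with $\Ext_S^{s-i}(\Gamma, S)$ up to a shift.
Hence $A$ is Cohen--Macaulay of pure dimension~$d$ if and only if a
power of~$t$ annihilates $D^i(\Gamma)$ for all $i \neq d + 1$.

In that case $\omega = D^{d+1}(\Gamma)$ becomes a canonical module on
inverting~$t$. Over a local ring the canonical module is
indecomposable, so that it is free exactly when it maps onto the ring.
Thus $A$ is Gorenstein if and only if, in addition, the image
$\tau(\Gamma)$ of the evaluation map
$\Hom_\Gamma(\omega, \Gamma) \otimes \omega \to \Gamma$ contains a
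power of~$t$. The same criteria hold for $B$ and~${}_\sigma \Gamma$.

It remains to see that these constructions commute with twisting. Let
$N$ be a finitely generated graded right $\Gamma$-module
in~${}^H\!\MM$. Since $\Gamma$ is Noetherian, $N$ has a resolution
in~${}^H\!\MM$ by modules $W_j \otimes \Gamma$, where the~$W_j$ are
finite-dimensional graded comodules. Applying
$\Hom_\Gamma(-, \Gamma)$, we get a complex of left modules
$\Gamma \otimes W_j^*$. Its differentials are composed of the original
ones, the product of~$\Gamma$, and the evaluations and coevaluations of
the left duals~$W_j^*$. So it is a complex in~${}^H\!\MM$, and its twist
is the corresponding complex for ${}_\sigma N$ over~${}_\sigma \Gamma$.
Therefore $\Ext^i_\Gamma(N, \Gamma)$ is a left $\Gamma$-module
in~${}^H\!\MM$ whose twist is
$\Ext^i_{{}_\sigma \Gamma}({}_\sigma N, {}_\sigma \Gamma)$. For $i = 0$
this identification is compatible with evaluation.

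We apply this to the modules $\Gamma/\Gamma_{\geq m}$, choosing the
resolutions inductively so that each maps colinearly to the preceding
one. We pass to the limit, whose homogeneous components are
finite-dimensional, and take the left dual of each component. This
makes $D^i(\Gamma)$ a right $\Gamma$-module in~${}^H\!\MM$, with
${}_\sigma D^i(\Gamma) \cong D^i({}_\sigma \Gamma)$. Taking next
$N = \omega$, we find that $\tau(\Gamma)$ and
$\tau({}_\sigma \Gamma)$ are the same subspace. Since $t$ is
coinvariant, neither its powers nor its action on these modules is
changed by twisting. The two criteria therefore hold for~$B$ as soon as
they hold for~$A$.
\end{proof}

\begin{Rem}
The conclusion cannot be strengthened from ``Gorenstein'' to ``local
complete intersection''. Let $F$ be any commutative Gorenstein algebra
of length~$n$, and let $P$ be a polynomial ring in $d \geq 1$
variables. By Theorem~\ref{thm-frobenius}, with the trivial coaction
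on~$P$, the algebra $F \otimes P$ is a twist of the hypersurface
$P[y]/(y^n)$. The latter is a twist of~$P$ by
Corollary~\ref{coro-hypersurface}. We do not know whether every
Gorenstein algebra of pure dimension~$d$ can be reached from~$P$ by a
finite sequence of twists.
\end{Rem}

\end{document}
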